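\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{The existence problem for canonical surfaces\\ in $\PP^4$ and $\PP^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d$ with $13\le d\le 27$ I construct a regular surface with $p_g=5$ and $K^2=d$ whose canonical map is a birational morphism onto a surface in $\PP^4$ with isolated singularities. For every $d$ with $17\le d\le 30$ I construct a regular surface with $p_g=6$ and $K^2=d$ whose canonical map is an embedding into $\PP^5$. All these surfaces have unobstructed deformations and exactly $10\chi-2K^2$ moduli.\\
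Both series come from one degeneration, in which the canonical image breaks up into a K3 surface, a quadric or quartic del Pezzo surface, and a cone over a rational curve.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction and statement of results}

Two existence questions lie behind this article, one in codimension $2$ and one in codimension $3$. In either case a structure theorem prescribes the shape of the equations of a canonical surface, but does not say for which degrees such a surface exists. I work over $\CC$ and call a minimal surface of general type \emph{canonical} if its canonical map is a birational morphism onto the image.

The first question concerns $p_g=5$, $q=0$. Enriques [En] found the complete intersections of types $(2,4)$ and $(3,3)$, with $K^2=8$ and $9$. Ciliberto [Cil] treated $K^2=10$, and Ro\ss berg [Ro\ss] constructed examples with $K^2=11$ and $12$. With the cases $K^2\ge 13$ in view, B\"ohning [B\"o1], [B\"o2] proved a structure theorem for Gorenstein algebras of codimension $2$. It applies when the canonical image has isolated singularities, and reduces the problem to finding a matrix of linear and cubic forms which satisfies a system of quadratic equations and some open conditions. Canonical images of degree as high as $48$ were later obtained by Catanese [Cat3] from products of curves. To my knowledge, however, the list of surfaces with isolated singularities has not been continued beyond $K^2=12$.

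The second question is Catanese's ([Cat2], question 0.1): which values of $K^2$ occur for surfaces with $p_g=6$ whose canonical map is an embedding? The degrees $11,\dots,17$ were realized by Pfaffians in [Cat1]. G. and M. Kapustka [K-K] reached $18$ by bilinkage and expected this to be the maximum. Catanese [Cat2] then found bidouble covers of degree $24$, and Cesarano [Ces] found irregular examples of the same degree.

Here is what I prove. The tangent sheaf is denoted by $\Theta$.

\begin{theorem}\label{A}
For every integer $d$ with $13\le d\le 27$ there is a smooth projective surface $S$ with $K_S$ ample and
\[
p_g=5,\qquad q=0,\qquad K_S^2=d,\qquad H^2(S,\Theta_S)=0,
\]
whose canonical map is a birational morphism onto a surface in $\PP^4$ with only finitely many singular points. The Kuranishi space of $S$ is smooth of dimension $60-2d$.
\end{theorem}

\begin{theorem}[theorem \ref{A} bis]\label{B}
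For every integer $d$ with $17\le d\le 30$ there is a smooth projective surface $S$ with
\[
p_g=6,\qquad q=0,\qquad K_S^2=d,\qquad H^2(S,\Theta_S)=0,
\]
whose canonical map is an embedding into $\PP^5$. The Kuranishi space of $S$ is smooth of dimension $70-2d$.
\end{theorem}

Together with the earlier work, this gives regular canonical surfaces in $\PP^4$ of every degree from $8$ to $27$, and canonically embedded ones in $\PP^5$ of every degree from $11$ to $30$. By Riemann--Roch, $H^2(\Theta_S)=0$ forces $K^2\le 5\chi$, that is, $d\le 30$ and $d\le 35$ respectively. The theorems thus stop three, resp.\ five, steps short of what is numerically possible for surfaces of this kind. I do not decide those remaining values, nor do I classify all components of the moduli spaces. I also do not claim that the singular points in theorem \ref{A} are improper double points.

The idea is to raise $K^2$ by a surgery whose effect on the canonical image can be seen. A complete intersection of type $(2,4)$ or $(2,2,3)$ degenerates to the union of a K3 surface and a rational surface. I choose the K3 surface so that it has a point of type $A_{n-2}$ and a smooth rational curve of degree $n$ through that point. This configuration gives a Wahl singularity, whose smoothing raises $K^2$ by $n-1$ and preserves $p_g$. In the limit of the canonical images, the additional degree appears as the cone over the rational curve with vertex at the singular point. The questions about the canonical map then become questions about projections of a K3 surface, and its Picard lattice answers them.

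The surgery is the rational blow-down of Fintushel and Stern [F-S], in the algebraic form of $\QQ$-Gorenstein smoothing ([K-SB]) which Lee and Park [L-P] made into a method of construction. Rational curves on K3 surfaces have been used in this way to obtain surfaces with $p_g=1$, see Reyes and Urz\'ua [R-U]. The weighted blow-up in section 3 is that of Kawamata [Kaw] and Hacking [Ha2], and lemma \ref{general} rests on Mumford's argument on $0$-cycles [Mum]. What is added here is the choice of the degeneration and the control of the canonical map along it.

Section 1 provides the K3 surfaces, and section 2 the smoothing. Section 3 determines the limit of the canonical maps, proves theorem \ref{A} and draws the consequence for Gorenstein algebras. Theorem \ref{B} needs one more local argument, at the vertex of the cone, which is given in section 4.

\section{How the degree is encoded in a K3 surface}

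Throughout, $(g,k,n)$ is a triple of integers with
\[
g=4,\quad k=4,\quad 6\le n\le 20,\qquad\text{or}\qquad g=5,\quad k=3,\quad 6\le n\le 19 .
\]
Thus $k(2g-2)=24$ and $24-n\ge g$. The surface to be constructed will have $p_g=g+1$ and $K^2=4g-9+n$, which covers the ranges in theorems \ref{A} and \ref{B}.

Let $M$ be the even lattice with basis $H,E_0,E_1,\dots,E_{n-2}$, where $E_0,\dots,E_{n-2}$ form, in this order, a chain of $(-2)$-classes, and
\[
H^2=2g-2,\qquad H\cdot E_0=n,\qquad H\cdot E_i=0\quad (i\ge 1).
\]
I write $C:=E_0$ and put
\begin{gather*}
Z:=E_1+\dots+E_{n-2},\qquad Z':=E_2+\dots+E_{n-3},\\
H_0:=H,\qquad H_1:=H-Z,\qquad H_2:=H-Z-Z'.
\end{gather*}
Then $H_j^2=2g-2-2j$, which is at least $4$ for $0\le j\le g-3$.

\begin{theorem}\label{K3}
There is a projective K3 surface $X$ with $\Pic X=M$ on which $E_0,\dots,E_{n-2}$ are smooth rational curves, and which has the following properties.
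\begin{itemize}
\item[(a)] For $0\le j\le g-3$ the system $|H_j|$ defines a birational morphism $\varphi_j$ onto a normal surface in $\PP^{g-j}$. It contracts exactly those $E_i$ with $H_j\cdot E_i=0$, and it embeds $C$.
\item[(b)] The surface $\bar X:=\varphi_0(X)$ is the complete intersection of a smooth quadric and a cubic if $g=4$, and of three quadrics if $g=5$.
\item[(c)] Every hyperplane section of $\bar X$ is reduced and irreducible.
\end{itemize}
\end{theorem}

\begin{proof}
Let $A\subset M$ be the negative definite root lattice of type $A_{n-1}$ spanned by $E_0,\dots,E_{n-2}$. The class
\[
h:=H+\sum_{i=0}^{n-2}(n-1-i)E_i
\]
is orthogonal to $A$, and $h^2=2g-2+n(n-1)$. So $M=\ZZ h\oplus A$ has signature $(1,n-1)$ and discriminant group $\ZZ/h^2\oplus\ZZ/n$.

An even lattice of this signature with $n\le 20$ embeds primitively into the K3 lattice if its discriminant group needs fewer than $22-n$ generators ([Nik], cor.\ 1.12.3). This settles $n\le 19$. If exactly $22-n$ generators are needed, [Nik], thm.\ 1.12.2, imposes a further condition at each prime whose primary part needs that many. The condition at $2$ is void when the discriminant form has an orthogonal summand of order $2$. For $n=20$, $g=4$ the group is the orthogonal sum $\ZZ/386\oplus\ZZ/20$. Its odd part is cyclic, and the $2$-part of the first summand has order $2$. So $M$ embeds primitively in this case as well. By the surjectivity of the period map there is a projective K3 surface with $\Pic X\cong M$ ([Mor], cor.\ 1.9).

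Choose $\rho\in A\otimes\QQ$ with $\rho\cdot E_i>0$ for all $i$. For small $\varepsilon>0$ the classes $h+\varepsilon\rho$ lie in one Weyl chamber. After changing the identification by a sign and by reflections, I may assume they are ample. Then $h$ is nef, and every irreducible curve orthogonal to $h$ is a positive root of $A$. It follows that these curves are exactly the simple roots $E_0,\dots,E_{n-2}$.

Any other irreducible curve $G$ is congruent to $ah$ modulo $A$ for some $a\ge 1$. As $H_j\equiv h$ modulo $A$, the class $G-aH_j$ lies in $A$, and
\begin{equation}\label{basic}
2a\,H_j\cdot G=a^2H_j^2+G^2-(G-aH_j)^2,\qquad (G-aH_j)^2\le 0 .
\end{equation}
Since $G^2\ge -2$ and $H_j^2\ge4$, this gives $H_j\cdot G>0$. Also $H_j\cdot E_i\ge 0$ for all $i$ and $H_j\cdot C\ge n-1$, so $H_j$ is nef. The numbers $G^2$ and $(G-aH_j)^2$ cannot both vanish, so (\ref{basic}) also shows
\begin{equation}\label{moving}
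G^2\ge 0\quad\Longrightarrow\quad H_j\cdot G>\tfrac12H_j^2 .
\end{equation}

I now use the results of Saint-Donat [SD] in the following form. Let $L$ be a primitive nef class with $L^2\ge 4$ which has degree at least $3$ on every irreducible curve of arithmetic genus one. Then $|L|$ is base point free and defines a birational morphism onto a normal surface, contracting exactly the curves orthogonal to $L$. For $L^2=6$ the image is a complete intersection of type $(2,3)$. For $L^2=8$ it is one of type $(2,2,2)$, provided $L$ has degree at least $4$ on those curves of genus one.

By (\ref{moving}) this applies to $H_j$. The curve $C$ meets the contracted locus at most once, transversally, and the fundamental cycles are reduced. So the fibres of $\varphi_j|_C$ are reduced points, which proves (a). If the quadric in (b) were singular, it would be covered by planes. Then $\bar X$ would be covered by curves of degree at most $3$, contrary to (\ref{moving}).

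If (c) failed, there would be an irreducible curve $G$ with $1\le H\cdot G\le g-1$. It is none of the $E_i$, since $n\ge 6$. Formula (\ref{basic}) with $j=0$ forces $a=1$. As $G\ne H$, we have $(G-H)^2\le -2$, and (\ref{basic}) now gives $H\cdot G=g-1$. But $H\cdot A=n\ZZ$, so $n$ divides $H\cdot(H-G)=g-1$. This is absurd.
\end{proof}

The only singular point of $\bar X$ is $p:=\varphi_0(Z)$. It has type $A_{n-2}$ and lies on the smooth rational curve $\bar C:=\varphi_0(C)$ of degree $n$. The map $\varphi_1$ is the projection from $p$, and for $g=5$ the map $\varphi_2$ is the further projection from $p_1:=\varphi_1(Z')$. Let
\[
\Pi\subset\PP^g
\]
be the cone with vertex $p$ over the smooth rational curve $C_1:=\varphi_1(C)$ of degree $n-1$. As $C$ is disjoint from $Z'$, part (a) gives $\varphi_1^{-1}(C_1)=C$ as schemes. In other words,
\begin{equation}\label{cone}
\Pi\cap\bar X=\bar C\quad\text{as schemes, away from }p .
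\end{equation}

The next lemma will control the smoothing along the double curve.

\begin{lemma}\label{general}
For general $D\in|H|$ the line bundle $\mathcal N:=\OO_D(kH-C)$ has $H^1(D,\mathcal N)=0$ and possesses a nonzero section with only simple zeros.
\end{lemma}

\begin{proof}
Put $N:=kH-C$. The curve $D$ has genus $g$, and $m:=\deg\mathcal N=24-n\ge g$. The generic value $e$ of $h^0(\OO_D(N))$ therefore satisfies $e\ge m+1-g\ge 1$. The pairs $(D,z)$ with $D\in|H|$ general and $z\in|\OO_D(N)|$ form a smooth rational variety $B$ of dimension $g+e-1$. Let $\nu\le m$ be the number of distinct points of $z$ for a general pair. I claim
\begin{equation}\label{count}
g+e-1\le\nu .
\end{equation}
This yields $e=m+1-g$ and $\nu=m$, which is the assertion.

First, the map $B\to\mathrm{Sym}^mX$, $(D,z)\mapsto z$, has finite fibres. Otherwise there is a curve in $B$ along which the cycle $z=\sum m_ix_i$ is constant and $D$ varies. Complete and desingularize the corresponding family of curves $D$. This gives a smooth projective surface $\mathcal D$, fibred over a curve, and a generically finite morphism $\tau:\mathcal D\to X$. The points $x_i$ give sections $R_i\subset\mathcal D$ which $\tau$ contracts. The divisor $\tau^*N-\sum m_iR_i$ is trivial on the general fibres, so it is linearly equivalent to a divisor supported in fibres. Applying $\tau_*$, we find that $(\deg\tau)N$ is a combination of components of members of $|H|$. By theorem \ref{K3}(c) all such components lie in the span of $H,E_1,\dots,E_{n-2}$. No nonzero multiple of $N$ lies there, a contradiction.

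Now pass to a smooth generically finite cover $B'$ of $B$ on which $z=\sum_{i=1}^\nu m_ix_i$ with morphisms $x_i:B'\to X$. Let $\omega$ be the symplectic form of $X$. As $B$ is rational, the cycles $z$ are all rationally equivalent. For such a family Mumford's theorem [Mum] asserts that $\sum m_ix_i^*\omega=0$. So the image of $B'$ in $X^\nu$ is isotropic for the symplectic form $\sum m_i\,\mathrm{pr}_i^*\omega$, and has dimension at most $\nu$. By the first step its dimension is $\dim B$. This proves (\ref{count}).
\end{proof}

I fix the following data for the rest of the paper:
\begin{quote}
\begin{tabular}{|l}
$\Lambda\subset\PP^g$, a general hyperplane;\\
$D:=\bar X\cap\Lambda$, a smooth canonical curve of genus $g$ missing $p$;\\
$\Gamma:=D\cap\bar C$, a transversal intersection of $n$ points;\\
$V$, the quadric through $\bar X$ if $g=4$, and the intersection\\
\quad of two general quadrics through $\bar X$ if $g=5$;\\
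$T:=V\cap\Lambda$.
\end{tabular}
\end{quote}
By Bertini's theorem $T$ is a smooth quadric, resp.\ a smooth quartic del Pezzo surface. One has $\bar X\cap T=D$ as schemes, $D\in|\OO_T(k-1)|$, and $\omega_T(D)=\OO_T(1)$.

\begin{lemma}\label{meet}
Put $\Phi:=\{p\}\cup(\Pi\cap T)$ if $g=4$, and $\Phi:=\{p\}$ if $g=5$. Then $\Phi$ is finite, and $\Pi\cap(\bar X\cup T)=\bar C$ as schemes away from $\Phi$.
\end{lemma}

\begin{proof}
Let $g=4$. If $\Pi$ were contained in the smooth quadric $V$, it would lie in the tangent hyperplane at $p$. By theorem \ref{K3}(c), $\bar C$ would then be a hyperplane section of $\bar X$. This contradicts the linear independence of $H,E_0,\dots,E_{n-2}$. So $\Pi\cap V$ is a curve and $\Pi\cap T$ is finite. The rest is (\ref{cone}).

Let $g=5$. As $p$ is singular on $\bar X$, some quadric $Q$ through $\bar X$ is singular at $p$. Being a cone with vertex $p$ through $\bar C$, it contains $\Pi$. Since $V$ is general, $\bar X=V\cap Q$, whence $\Pi\cap V=\Pi\cap\bar X$. Now use $\bar X\cup T\subset V$ and (\ref{cone}).
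\end{proof}

\section{Gluing and smoothing}

Let $\sigma:\tilde X\to X$ be the blow-up of $\Gamma$, and denote strict transforms by a tilde. The curves $\tilde E_0=\tilde C,\tilde E_1,\dots,\tilde E_{n-2}$ form a chain disjoint from $\tilde D$, with self-intersections $-(n+2),-2,\dots,-2$. Contract it:
\[
\pi:\tilde X\to W .
\]
The resulting point $w\in W$ is the Wahl singularity $\frac1{n^2}(1,n-1)$. It is the fibre $t=0$ of
\begin{equation}\label{wahl}
\{xy=z^n+t\}/\mu_n,\qquad \mu_n\text{ acting on }(x,y,z)\text{ with weights }(1,-1,1),
\end{equation}
and (\ref{wahl}) is its versal $\QQ$-Gorenstein deformation ([K-SB], section 3). Identify $\tilde D$ with $D\subset T$ and form the surface
\[
Y:=W\cup_DT ,
\]
with normal crossings along $D$.

\begin{theorem}\label{smoothing}
There is a flat projective family $\YY\to\Delta$ over a disc with coordinate $t$ which has central fibre $Y$ and is given by (\ref{wahl}) near $w$. Its other fibres $S_t$ are smooth surfaces with ample canonical bundle and
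\[
p_g(S_t)=g+1,\qquad q(S_t)=0,\qquad H^2(S_t,\Theta_{S_t})=0 .
\]
\end{theorem}

\begin{remark}\label{QG}
I recall what is needed from [Ha1], section 3, in particular thm.\ 3.9. The $\QQ$-Gorenstein deformations of $Y$ are the deformations of its index one covering stack $\mathfrak Y$. They have tangent space $T^1_{QG}$ and obstructions in $T^2_{QG}$, where $T^i_{QG}=\mathrm{Ext}^i(L_{\mathfrak Y},\OO_{\mathfrak Y})$. There is a spectral sequence
\[
H^i(Y,\mathcal T^j_{QG})\Longrightarrow T^{i+j}_{QG},\qquad \mathcal T^0_{QG}=\Theta_Y .
\]
In our case $\mathfrak Y$ has only hypersurface singularities, so $\mathcal T^j_{QG}=0$ for $j\ge 2$. The sheaf $\mathcal T^1_{QG}$ is the direct sum of a skyscraper $\CC_w$ and of
\[
N_{D/W}\otimes N_{D/T}=\OO_D(H-\Gamma)\otimes\OO_D((k-1)H)=\mathcal N .
\]
\end{remark}

\begin{proof}[Proof of theorem \ref{smoothing}]
One has $K_{\tilde X}+\tilde D=\sigma^*H$, and hence
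\[
\pi^*(K_W+D)=\sigma^*H+\sum_{i=0}^{n-2}\frac{n-1-i}{n}\tilde E_i .
\]
Every curve outside the chain either has positive degree against $\sigma^*H$, or is exceptional for $\sigma$ and meets $\tilde C$. So this class is nef and big, and vanishes only on the chain. Therefore $K_W+D$ is ample. So is $K_T+D$, and thus $Y$ is projective with ample canonical class.

The main point is that $H^2(Y,\Theta_Y)=0$. Near a point of $D$ write $Y=\{xy=0\}$. Then $\Theta_Y$ is generated by $x\partial_x$, $y\partial_y$, $\partial_z$, and restriction to $W$ gives the exact sequence
\[
0\longrightarrow\Theta_T(-D)\longrightarrow\Theta_Y\longrightarrow\Theta_W(-\log D)\longrightarrow 0 .
\]
The space $H^2(T,\Theta_T(-D))$ is dual to $H^0(T,\Omega^1_T(1))$. On the quadric, $\Omega_T^1(1)=\OO(-1,1)\oplus\OO(1,-1)$ has no sections. On the quartic del Pezzo surface, $\Omega^1_T(1)=\Theta_T$ has none either.

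For the quotient, let $B:=D+E_0+\dots+E_{n-2}$, a simple normal crossing divisor on $X$. On the minimal resolution of a quotient singularity, the sheaf of vector fields tangent to the exceptional curves has the tangent sheaf as its direct image and has no higher direct images (cf.\ [L-P], section 2). Hence
\[
H^2(W,\Theta_W(-\log D))=H^2(\tilde X,\Theta_{\tilde X}(-\log\tilde B)),
\]
and this is dual to $H^0(\tilde X,\Omega^1_{\tilde X}(\log\tilde B)\otimes\omega_{\tilde X})$. Restrict such a section to $X\setminus\Gamma$, where the canonical bundle is trivial. By Hartogs' theorem it extends to a section of the vector bundle $\Omega^1_X(\log B)$. Its residues give a linear relation between the classes of the components of $B$ in $H^1(X,\Omega^1_X)$. These classes are a basis of $M$, so the residues vanish. The section is then a holomorphic $1$-form on a K3 surface, hence zero. This proves $H^2(Y,\Theta_Y)=0$.

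By lemma \ref{general} also $H^1(Y,\mathcal T^1_{QG})=0$. Remark \ref{QG} now shows that $T^2_{QG}=0$ and that
\[
T^1_{QG}\longrightarrow H^0(D,\mathcal N)\oplus\CC_w
\]
is onto. Choose a first order deformation with image $(s,1)$, where $s\neq0$ has simple zeros. There are no obstructions and the canonical class is ample, so it extends to a projective $\QQ$-Gorenstein family over a disc. Near $w$ the family is (\ref{wahl}), for a suitable coordinate $t$. Near a point of $D$ it has the form $xy=t\,a(z,t)$, where $a(z,0)$ represents $s$. Hence $S_t$ is smooth for small $t\ne 0$, and $K_{S_t}$ is ample because ampleness is open.

The point $w$ is a rational singularity. The sequence
\[
0\longrightarrow\OO_Y\longrightarrow\OO_W\oplus\OO_T\longrightarrow\OO_D\longrightarrow 0
\]
therefore gives $h^1(\OO_Y)=0$ and $h^2(\OO_Y)=g+1$, whence the values of $q$ and $p_g$. Finally, the index one covering stacks of the fibres form a proper flat family of local complete intersections. Its relative cotangent complex is perfect and commutes with base change, so $\dim T^2_{QG}$ is upper semicontinuous in $t$. For $t\neq0$ this space is $H^2(S_t,\Theta_{S_t})$, which thus vanishes after shrinking $\Delta$.
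\end{proof}

\begin{remark}
As a check, count parameters for $g=4$. There are $20-n$ for $X$, four for $\Lambda$, $21-n$ for $s$, and one at $w$. The sum $46-2n$ equals $60-2K^2$ for $K^2=n+7$.
\end{remark}

\section{The limit of the canonical maps}

The canonical class of $\YY$ is not Cartier at $w$, so the central fibre has to be modified before the canonical maps have a limit. From now on I shrink $\Delta$ whenever necessary.

\begin{theorem}\label{limit}
There are a modification $\YY'\to\YY$ centred at $w$, with irreducible exceptional divisor $P$, and a morphism $f:\YY'\to\PP^g\times\Delta$ over $\Delta$ with the following properties.
\begin{itemize}
\item[(a)] For $t\ne 0$ the map $f_t$ is the canonical map of $S_t$, the system $|K_{S_t}|$ has no base points, and $K_{S_t}^2=4g-9+n$.
\item[(b)] The image of $f_0$ is $\bar X\cup T\cup\Pi$, and $f_0^{-1}(p)$ is a single point $o\in P$.
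\item[(c)] The support of $\mathcal Q:=\mathrm{coker}(\OO_{\PP^g\times\Delta}\to f_*\OO_{\YY'})$ meets the fibre $t=0$ inside the finite set $\Phi$ of lemma \ref{meet}.
\end{itemize}
\end{theorem}

\begin{proof}
Put $l:=n-1$. By (\ref{wahl}) the germ $(\YY,w)$ is $\CC^3/\mu_n$, with coordinates $x,y,z$ and $t=xy-z^n$. Let $\YY'\to\YY$ be the weighted blow-up with weights $\frac1n(1,l,1)$. Its exceptional divisor is $P=\PP(1,l,1)$, with discrepancy $\frac1n$ and with $-P|_P=\OO_P(n)$ as $\QQ$-divisor classes. The $x$-chart and the $z$-chart are smooth, and in them $t=0$ is a reduced normal crossing divisor. The $y$-chart is given by $x=\xi u^{1/n}$, $y=u^{l/n}$, $z=\zeta u^{1/n}$. With $\eta:=\xi-\zeta^n$ it reads
\begin{equation}\label{chart}
\CC^3_{\eta,\zeta,u}/\mu_l,\qquad\text{weights }(1,1,-1),\qquad t=\eta u,\qquad P=\{u=0\}.
\end{equation}
Let $o$ be its origin.

The strict transform $W'$ of $W$ meets $P$ in the irreducible curve $\{xy=z^n\}\subset P$. Its only singularity is $o$, of type $A_{n-2}$. Resolving this point gives a resolution of $w$ with $n-1$ exceptional curves, hence the minimal one. So $W'$ is obtained from $\tilde X$ by contracting $\tilde E_1,\dots,\tilde E_{n-2}$. In other words, $W'$ is the blow-up of $\bar X$ in $\Gamma$, the point $o$ lies over $p$, and $W'\cap P$ is the strict transform of $\bar C$, which I again call $C$. The central fibre of $\YY'$ is $Y'=T\cup W'\cup P$, and the curves $C$ and $D$ are disjoint in $W'$. There is an exact sequence
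\begin{equation}\label{MV}
0\longrightarrow\OO_{Y'}\longrightarrow\OO_T\oplus\OO_{W'}\oplus\OO_P\longrightarrow\OO_D\oplus\OO_C\longrightarrow 0 ;
\end{equation}
at $o$ this follows from (\ref{chart}) by taking invariants.

Let $L:=\omega_{\YY'}(-P)$. It is a line bundle, because at $o$ it is generated by the invariant form $u\,d\eta\wedge d\zeta\wedge du$. It restricts to $\omega_{S_t}$ for $t\ne 0$, and $L|_P=\OO_P(l)$ by the value of the discrepancy. Since $-P$ is linearly equivalent to $T+W'$, adjunction gives
\[
L|_T=\omega_T(D)=\OO_T(1),\qquad L|_{W'}=\omega_{W'}(D)=\OO_{W'}(H).
\]

The restriction $H^0(T,L)\to H^0(D,L)$ is bijective, $D\subset\Lambda$ being a canonical curve. So is $H^0(P,L)\to H^0(C,L)$. Indeed, the basis $x^l,x^{l-1}z,\dots,z^l,y$ restricts to $1,b,\dots,b^l,b^n$ on the curve $(x,y,z)=(1,b^n,b)$. Hence (\ref{MV}) gives
\[
H^0(Y',L)\cong H^0(W',\OO(H))=H^0(\PP^g,\OO(1)).
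\]
The dimension is $g+1=p_g(S_t)$. By Grauert's theorem a basis extends to sections of $L$ on $\YY'$ which restrict to a basis of $H^0(\omega_{S_t})$ for every $t\neq0$. They define $f$.

On $W'$ the map $f_0$ is the blow-down to $\bar X$, and on $T$ it is the inclusion. The complete system $|\OO_P(l)|$ embeds $P$ into $\PP^n$ as the cone with vertex $o$ over a rational normal curve of degree $l$. It embeds $C$ as a rational normal curve of degree $n$ through $o$, and the rulings of $P$ are the secants of $C$ through $o$ together with the tangent at $o$. The map $f_0|_P$ is the linear projection which restricts to the embedding $C\to\bar C$. Its centre therefore misses all secants and tangents of $C$. So $f_0|_P$ is a morphism onto $\Pi$, mapping each ruling isomorphically onto a line through $p$. Since $\varphi_1$ embeds $C$, it is an isomorphism $P\setminus\{o\}\to\Pi\setminus\{p\}$.

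Thus the sections have no common zero on $Y'$, and hence none on $\YY'$. Moreover
\[
K_{S_t}^2=\deg\bar X+\deg T+\deg\Pi=(2g-2)+(2g-6)+(n-1).
\]
This proves (a) and (b).

Away from $p$, sequence (\ref{MV}) shows that a local section of $f_{0*}\OO_{Y'}$ is a triple of functions on $T$, $\bar X$ and $\Pi$, of which the first two agree on $D$ and the last two on $\bar C$. Here I use that the direct image of $\OO_{W'}$ is $\OO_{\bar X}$. As $\bar X\cap T=D$ as schemes, the first two glue to a function on $\bar X\cup T$. Away from $\Phi$ this glues with the third, by lemma \ref{meet}. Hence $\OO_{\PP^g}\to f_{0*}\OO_{Y'}$ is onto away from $\Phi$. This map factors through the subsheaf $f_*\OO_{\YY'}/t f_*\OO_{\YY'}$ of $f_{0*}\OO_{Y'}$. So $\mathcal Q/t\mathcal Q$ vanishes away from $\Phi$, and Nakayama's lemma gives (c).
\end{proof}

Over $t\ne 0$ the morphism $f$ is finite, since $K_{S_t}$ is ample, and $f_*\OO_{\YY'}$ commutes with base change. Consequently
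\begin{equation}\label{emb}
f_t\text{ is a closed embedding over the complement of }\Supp\mathcal Q\qquad(t\ne0).
\end{equation}

\begin{proof}[Proof of theorem \ref{A}]
Take $g=4$ and $n=d-7$. The set $\Supp\mathcal Q$ is proper over $\Delta$ and has finite central fibre, so its nearby fibres are finite. By (\ref{emb}) the canonical morphism of $S=S_t$ is an embedding over the complement of finitely many points of $\PP^4$. The invariants are given by theorems \ref{smoothing} and \ref{limit}. As $H^0(\Theta_S)=H^2(\Theta_S)=0$, the Kuranishi space is smooth of dimension $10\chi-2K^2=60-2d$.
\end{proof}

In the language of [B\"o1] the result reads as follows.

\begin{corollary}
Let $\mathcal A=\CC[x_0,\dots,x_4]$ and $4\le m\le 18$. There is a Gorenstein $\mathcal A$-algebra $R$ of codimension $2$, with $\mathrm{Proj}\,R$ a smooth surface, which has a minimal symmetric resolution
\[
0\to\mathcal A(-6)\oplus\mathcal A(-4)^m\xrightarrow{\binom{-\beta^t}{\alpha^t}}\mathcal A(-3)^{2m+2}\xrightarrow{(\alpha\ \beta)}\mathcal A\oplus\mathcal A(-2)^m\to R\to 0 ,
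\]
and for which the ideal $I'$ of maximal minors of the $m$ linear rows of $(\alpha\ \beta)$ has $\depth I'\ge 4$.
\end{corollary}

\begin{proof}
The canonical ring of a canonical surface with $p_g=5$, $q=0$ and $K^2=m+9\ge10$ is a Gorenstein algebra with such a resolution ([B\"o2], thms.\ 1.4 and 1.5; cf.\ [Cil]). Take the surface from theorem \ref{A}. The linear rows present the module $R/\mathcal A\cdot 1$, whose support in $\PP^4$ is finite. So $I'$ has codimension at least $4$.
\end{proof}

\section{Embedding near the vertex}

Now let $g=5$, so that $\Phi=\{p\}$. The map $f$ is not an embedding at $o$, where $\YY'$ has embedding dimension $n+3$. I have to show that this defect does not spread to the nearby fibres. The tool is an elementary fact about tangent cones.

\begin{lemma}\label{tc}
Let $f:(U,o)\to(\CC^N,0)$ be a finite germ of a holomorphic map. Suppose the linear part of $f$ is defined on the projectivized tangent cone of $U$ at $o$ and embeds it, as a scheme, into $\PP^{N-1}$. Then $f$ is a closed embedding over a punctured neighbourhood of $0$.
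\end{lemma}

\begin{proof}
Take a finite representative with $f^{-1}(0)=\{o\}$. Since the linear part has no base point on the tangent cone, the components of $f$ generate the ideal of the exceptional divisor of the blow-up of $U$ at $o$. So $f$ lifts to a proper map between the blow-ups, and the preimage of the exceptional divisor is the exceptional divisor, as a scheme. By hypothesis the fibres over $\PP^{N-1}$ are empty or single reduced points. Hence the lifted map is a closed embedding over a neighbourhood of $\PP^{N-1}$.
\end{proof}

\begin{theorem}\label{vertex}
For $g=5$ the morphism $f$ of theorem \ref{limit} is a closed embedding over a punctured neighbourhood of $(p,0)$ in $\PP^5\times\Delta$.
\end{theorem}

\begin{proof}
I check the hypothesis of lemma \ref{tc}. By (\ref{chart}) the maximal ideal $\mathfrak m$ of $\YY'$ at $o$ is generated by
\[
t=\eta u,\qquad r:=\zeta u,\qquad v:=u^l,\qquad m_i:=\eta^i\zeta^{l-i}\quad(0\le i\le l).
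\]
These satisfy $vm_i=t^ir^{l-i}$, and they annihilate the $2\times2$ minors of
\[
\begin{pmatrix} r&m_0&\cdots&m_{l-1}\\ t&m_1&\cdots&m_l\end{pmatrix}.
\]
Let $J$ be the ideal of these minors in the polynomial ring on $t,r,v,m_0,\dots,m_l$. Since $l\ge 3$, the projectivized tangent cone is a closed subscheme of the scheme $\Sigma\subset\PP^{l+3}$ with ideal
\[
J+(vm_0,\dots,vm_l)=(J+(v))\cap(m_0,\dots,m_l).
\]
So $\Sigma$ is the reduced union of the plane $\Sigma_1=\{m_0=\dots=m_l=0\}$ and a smooth rational normal scroll $\Sigma_2$. The points of the scroll are
\[
(t,r,v,m_i)=(a\eta,\ a\zeta,\ 0,\ b\,\eta^i\zeta^{l-i}),\qquad(\eta,\zeta)\ne0,\quad(a,b)\ne0 ,
\]
and it meets the plane in the reduced line $b=0$. It suffices to show that the linear part $\lambda$ of $f$ embeds $\Sigma$.

Near $o$ the surface $W'=\{\eta=0\}$ is identified by $f$ with the germ $(\bar X,p)$. Its equation is $vm_0=r^l$, and $\bar C$ is the $m_0$-axis. The two planes $v=0$ and $m_0=0$ of its tangent cone project to the lines $\varphi_1(E_1)$ and $\varphi_1(E_{n-2})$ of $\PP^4$. They do so in this order, because $C$ meets $E_1$. The $r$-axis projects to the common point $p_1$ of these lines.

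Choose affine linear coordinates $y_1,\dots,y_5$ on $\PP^5$, centred at $p$, such that the $r$-axis and the $v$-axis have the first two unit vectors as tangent vectors. Modulo $\mathfrak m^2$ and constant multiples of $t$ we then have
\[
y_1\equiv r+F_1,\qquad y_2\equiv v+F_2,\qquad y_j\equiv F_j\quad(j=3,4,5).
\]
Here the $F_j$ are linear forms in the $m_i$, that is, binary forms of degree $l$ in $\eta,\zeta$. The point $(F_1:\dots:F_5)$ is the direction of the image of the ruling $(\eta:\zeta)$ of $P$, so these forms parametrize $C_1$ isomorphically. Theorem \ref{K3}(a) now yields two facts.
\begin{itemize}
\item[(i)] $F_3,F_4,F_5$ have no common zero. Indeed, the line $y_3=y_4=y_5=0$ of $\PP^4$ is $\varphi_1(E_{n-2})$, which is disjoint from $C_1$.
\item[(ii)] $(F_2:\dots:F_5)$ embeds $\PP^1$ into $\PP^3$. Indeed, it is the projection of $C_1$ from $p_1=(1:0:0:0:0)$, which is $\varphi_2|_C$.
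\end{itemize}
Since $t$ is itself a component of $f$, a linear change of coordinates in the target gives
\[
\lambda=(t:\ r+F_1:\ v+F_2:\ F_3:\ F_4:\ F_5).
\]
It maps $\Sigma_1$ isomorphically onto the plane $\Sigma_1'$ on which the last three coordinates vanish. On $\Sigma_2$ it is
\[
(a\eta:\ a\zeta+bF_1(\eta,\zeta):\ bF_2(\eta,\zeta):\ \dots:\ bF_5(\eta,\zeta)),
\]
which is everywhere defined by (i).

The ideal of $\Sigma_1$ in $\Sigma$ is identified with the ideal of the line $b=0$ in $\Sigma_2$. By (i) it is generated by the last three coordinates of $\lambda$. Hence $\lambda^{-1}(\Sigma_1')=\Sigma_1$ as schemes, and the fibres over $\Sigma'_1$ are single reduced points. Outside $\Sigma_1$ I may put $b=1$. Then the last four coordinates recover $(\eta:\zeta)$ by (ii), and the first two recover $a$ as a regular function. So $\lambda$ is an embedding there, too. Being proper, $\lambda$ is a closed embedding of $\Sigma$.
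\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
Take $g=5$ and $n=d-11$. By theorem \ref{limit}(c) the set $\Supp\mathcal Q$ meets the central fibre at most in $(p,0)$. By theorem \ref{vertex} it has no other point near $(p,0)$. Being proper over $\Delta$, it misses the fibres over small $t\ne0$. By (\ref{emb}) the canonical map of $S=S_t$ is an embedding. The remaining assertions follow from theorems \ref{smoothing} and \ref{limit} as before.
\end{proof}

\begin{corollary}
The moduli space of canonically embedded regular surfaces of degree $24$ in $\PP^5$ is reducible.
\end{corollary}

\begin{proof}
Theorem \ref{B} gives a component of dimension $22$. The bidouble covers of [Cat2] form a family of dimension $25$, which cannot lie in it.
\end{proof}

\vspace{1cm}
\begin{center}\bfseries References\end{center}
\small
\begin{itemize}
\item[{[B\"o1]}] C. B\"ohning: \emph{L. Szpiro's conjecture on Gorenstein algebras in codimension 2}, arXiv:math/0402370

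\item[{[B\"o2]}] C. B\"ohning: \emph{Canonical surfaces in $\PP^4$ and Gorenstein algebras in codimension 2}, arXiv:math/0402369

\item[{[Cat1]}] F. Catanese: \emph{Homological algebra and algebraic surfaces}, Proc. Symp. Pure Math. 62.1 (1997), pp. 3--56

\item[{[Cat2]}] F. Catanese: \emph{Canonical surfaces of higher degree}, arXiv:1602.01514

\item[{[Cat3]}] F. Catanese: \emph{On the canonical map of some surfaces isogenous to a product}, arXiv:1704.01100

\item[{[Ces]}] L. Cesarano: \emph{Very ampleness of the canonical bundle of surfaces of type $(1,2,2)$ on abelian threefolds}, arXiv:1808.05302

\item[{[Cil]}] C. Ciliberto: \emph{Canonical surfaces with $p_g=p_a=5$ and $K^2=10$}, Ann. Sc. Norm. Sup. Pisa (4) 9 (1982), pp. 287--336

\item[{[En]}] F. Enriques: \emph{Le superficie algebriche}, Zanichelli, Bologna (1949)

\item[{[F-S]}] R. Fintushel, R. Stern: \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. 46 (1997), pp. 181--235

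\item[{[Ha1]}] P. Hacking: \emph{Compact moduli of plane curves}, Duke Math. J. 124 (2004), pp. 213--257

\item[{[Ha2]}] P. Hacking: \emph{Exceptional bundles associated to degenerations of surfaces}, Duke Math. J. 162 (2013), pp. 1171--1202

\item[{[K-K]}] G. Kapustka, M. Kapustka: \emph{Bilinkage in codimension 3 and canonical surfaces of degree 18 in $\PP^5$}, arXiv:1312.2824

\item[{[Kaw]}] Y. Kawamata: \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}, Higher-dimensional complex varieties (Trento 1994), de Gruyter (1996), pp. 241--246

\item[{[K-SB]}] J. Koll\'ar, N. Shepherd-Barron: \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), pp. 299--338

\item[{[L-P]}] Y. Lee, J. Park: \emph{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. 170 (2007), pp. 483--505

\item[{[Mor]}] D. Morrison: \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984), pp. 105--121

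\item[{[Mum]}] D. Mumford: \emph{Rational equivalence of 0-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969), pp. 195--204

\item[{[Nik]}] V. V. Nikulin: \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), pp. 103--167

\item[{[R-U]}] J. Reyes, G. Urz\'ua: \emph{Rational configurations in K3 surfaces and simply-connected $p_g=1$ surfaces for $K^2=1,2,3,4,5,6,7,8,9$}, arXiv:2110.10629

\item[{[Ro\ss]}] D. Ro\ss berg: \emph{Kanonische Fl\"achen mit $p_g=5$, $q=0$ und $K^2=11,12$}, doctoral thesis, Bayreuth (1996)

\item[{[SD]}] B. Saint-Donat: \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974), pp. 602--639
\end{itemize}

\end{document}
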